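\documentclass[prd,preprint,eqsecnum,nofootinbib,amsmath,amssymb,tightenlines]{revtex4}
\def\dd{{\rm d}}
\def\I{{\mathcal I}}
\def\L{{\mathcal L}}
\def\Hh{{\hat H}}
\def\sgn{{\rm sgn}}
\def\Eq#1{Eq.~(\ref{#1})}
\def\Sect#1{Section~\ref{#1}}
\def\app#1{Appendix~\ref{#1}}

\begin{document}

\title{Nonlinear Noise and Accelerating Strings in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the noise on a heavy quark string in AdS$_5$ without expanding in
the velocity of the string or in the size of the noise. Integrating out the
string inside a stretched horizon gives a probability weight for the momentum
flux through this surface. We construct the weight to all orders in time
derivatives and show that it is real, normalized, and consistent with the KMS
condition. Through second order in derivatives the string outside obeys the full
Nambu-Goto equations, with the random flux as its boundary condition. The leading
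term of the weight is the known rate function for a quark of constant velocity.
We evaluate the next term for arbitrary motion in three dimensions, and find that
on the boundary it is a simple algebraic function. This term is the first
correction, of relative order $\sqrt\lambda\,T/M$, to the non-Gaussian path
probability of a heavy quark. It also fixes the first order dependence of every
cumulant of the force on the acceleration.
\end{abstract}
\maketitle

\section{Introduction}

The AdS/CFT correspondence describes a heavy quark in strongly coupled
${\cal N}=4$ plasma by a string which hangs into a black brane. Momentum flowing
down the string produces a drag \cite{HKKKY,Gubser,CST}, and Hawking radiation
flowing up produces a random force. Son and Teaney \cite{ST} and de Boer
{\it et al.} \cite{deBoer} showed that both effects can be placed on a stretched
horizon. Small fluctuations of the string obey the classical wave equation with
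the boundary condition
\begin{equation}
\label{STbc}
 T_o\,\partial_r x+\xi=\eta\,\dot x\,,\qquad
 \langle\xi(-\omega)\xi(\omega)\rangle=\eta\,\omega\coth\frac{\omega}{2T}\,,
\end{equation}
where $T_o$ is the local tension, $\eta=\pi\sqrt\lambda\,T^2/2$, and $\xi$ is
Gaussian. The analysis was soon extended to small fluctuations of a string moving
with constant velocity \cite{GIM,CKT}.

The string is nonlinear, and the true noise is not Gaussian. This has been
studied in two ways. The first is to expand in the amplitude. The quartic terms
around a static string were computed in Refs.~\cite{Atmaja,Chakrabarty}, and the
cubic terms around a trailing string in Ref.~\cite{BuZhang}. The second is to keep
all amplitudes but to drop the time dependence. In this way Rajagopal,
Scheihing-Hitschfeld and Wiedemann \cite{RSW1} found the complete distribution of
the momentum lost by a quark of constant velocity. They showed that all of its
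cumulants are needed to bring a relativistic quark to equilibrium. Their
Kolmogorov equation holds at leading order in the inverse mass and neglects the
memory of the plasma \cite{RSW2}.

Neither approach describes a large fluctuation of the force on a quark whose
velocity is changing. Our purpose is to supply this description. Let $v$ be the
velocity, $u=\gamma v$, and let $-\eta P$ be the force exerted by the plasma. We
will find that a history $P(t)$ has the weight
\begin{equation}
\label{main}
 \exp\left\{-\frac{\sqrt\lambda\,T}{2}\int\dd t\left[I(v,P)
 +\frac{\sqrt\gamma}{4T}\,
 \frac{3P\cdot\dot u+u\cdot\dot P}{(1+P^2)^{1/4}}+O(\partial_t^2)\right]\right\}.
\end{equation}
Here $I$ is the rate function of Ref.~\cite{RSW1}. The second term is exact in $v$
and $P$, and to our knowledge it is new. We also obtain the corresponding weight
on a stretched horizon, which replaces \Eq{STbc}, and a construction of all the
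higher terms.

We treat the string classically, $i.e.$ we work at leading order in
$\sqrt\lambda$. Our one assumption beyond this is the complex radial contour of
Ref.~\cite{GCL} for the Schwinger-Keldysh path integral, which was first applied
to the nonlinear string in Ref.~\cite{Chakrabarty}.

Sections~\ref{contour} and \ref{strings} review the contour formalism and the
trailing string. \Sect{bulk} constructs the weight and derives the stochastic
boundary condition. \Sect{terms} evaluates the first two terms, with the algebra
given in the appendices. \Sect{boundary} applies the result to the quark, and
\Sect{summary} collects the conclusions.

\section{Random Forces From the Contour}
\label{contour}

We set $\pi T=1$, so that $\beta=\pi$ and $\eta=\sqrt\lambda/2\pi$. Positions,
velocities and forces are three-vectors.

A particle has a path $x_1(t)$ in the amplitude and a path $x_2(t)$ in the
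conjugate amplitude. Averaging over the bath gives an influence functional
$e^{iS[x_1,x_2]}$. With $X=(x_1+x_2)/2$ and $x_a=x_1-x_2$, we write it as a
Fourier transform,
\begin{equation}
\label{HS}
 e^{iS}=\int[{\rm D}P]\,
 \exp\left(-i\eta\int\dd t\,P\cdot x_a-\eta\,\I[X,P]\right).
\end{equation}
Then $-\eta P$ is a random force, and $e^{-\eta\I}$ is its weight along the path
$X(t)$. At large $\eta$ the integral is given by its saddle point, so that $\I$ is
the Legendre transform of $S$ and
\begin{equation}
\label{saddle}
 \frac{\delta\I}{\delta P}=-ix_a\,.
\end{equation}
For example, \Eq{STbc} has $\xi=\eta(v-P)$ with $v=\dot X$, and
\begin{equation}
\label{gauss}
 \I=\frac12\int\frac{\dd\omega}{2\pi}\,\frac{\tanh(\beta\omega/2)}{\omega}\,
 |P(\omega)-v(\omega)|^2\,.
\end{equation}

We will expand in time derivatives while counting $v$, $P$ and $x_a$ as order one,
\begin{equation}
\label{series}
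 \I=\int\dd t\,\left(I+\I_1+\I_2+\ldots\right).
\end{equation}
The term $\I_n$ contains $n$ derivatives of $v$ and $P$. The symbol $\simeq$
means equality up to a total time derivative.

\section{Review of Trailing Strings}
\label{strings}

In ingoing coordinates, and in units of the AdS radius, the metric is
\begin{equation}
 \dd s^2=-\frac{F}{r^2}\,\dd t^2+2\,\dd t\,\dd r+r^2\dd x^2\,,\qquad
 w\equiv r^4\,,\qquad F\equiv w-1\,.
\end{equation}
For a string $x(t,r)$ with $v=\partial_tx$ and $x'=\partial_rx$, the Nambu-Goto
action is $-\eta\int\dd t\,\dd r\,\L$, where
\begin{equation}
\label{lag}
 \L^2=(1+r^2v\cdot x')^2+G\,x'^2=\frac GF+G\,s^2+w\,(v\cdot s)^2\,.
\end{equation}
Here $G=F-wv^2$, and $s=x'+r^2v/F$ is the slope at fixed Schwarzschild time.

The momentum flowing down the string per unit time is $\eta p$, with
$p=\partial\L/\partial x'$. The quadratic form in $s$ in \Eq{lag} has eigenvalue
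$F$ along $v$ and $G$ across it. The Legendre transform $\Hh=\L-p\cdot x'$ is
therefore
\begin{equation}
\label{ham}
 \Hh=H+\frac{r^2\mu}{F}\,,\qquad H=\frac{\sqrt Q}{F}\,,\qquad
 Q=FG-G\,p_L^2-F\,p_T^2\,,
\end{equation}
where $\mu=v\cdot p$, and $p_L$ and $p_T$ are the components along and across $v$.
It will be useful that $Q$ is quadratic in $w$,
\begin{equation}
\label{Qq}
 Q=q_2w^2+q_1w+q_0\,,\qquad q_2=1-v^2\,,\quad q_0=1+p^2\,,\quad
 q_1=\mu^2-q_0-q_2\,.
\end{equation}
The action and the equations of motion become
\begin{equation}
\label{eom}
 S=-\eta\int\dd t\,\dd r\,\big(p\cdot x'+\Hh\big)\,,\qquad
 x'=-\Hh_p\,,\qquad p'=-\partial_t\Hh_v\,,
\end{equation}
with subscripts on $\Hh$ denoting gradients.

Before continuing we note three facts.
\begin{enumerate}
\item Write $Q=(w-a)(w-b)/\gamma^2$. Since $Q(1)=\mu^2$ and
$Q(\gamma^2)=-u^2p_T^2$, the roots for real $v$ and $p$ satisfy
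$1\le a\le\gamma^2\le b$.
\item The trailing string \cite{HKKKY,Gubser} has $p=u$. The roots then merge at
the worldsheet horizon $w=\gamma^2$, and
\begin{equation}
\label{trail}
 x'=-\frac{v}{1+r^2}\,,\qquad \L=\frac1\gamma\,,\qquad
 \frac{\partial^2\L}{\partial x'_i\,\partial x'_j}
 =\frac{w-\gamma^2}{\gamma}\,g_{ij}\,,\qquad g_{ij}\equiv\delta_{ij}+u_iu_j\,.
\end{equation}
\item The influence functional of the part of the string below $r=R$ is the
on-shell action with $r$ integrated along a contour $\Gamma$ \cite{GCL}. The
contour starts at $R$, where $x=x_2$, runs counterclockwise around the horizon,
and returns to $R$, where $x=x_1$. As the amplitude grows from zero the roots move
away from $w=1$, and $\Gamma$ continues to enclose them. We therefore require
\begin{equation}
\label{admissible}
 b(v,P)<R^4\,.
\end{equation}
We take $\Gamma$ to lie in $|\arg r|<\pi/4$, to be symmetric under conjugation,
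and to cross the real axis at one point $r_0<1$. On $\Gamma$ the function
$\sqrt Q$ is analytic and single valued, and it is positive at $R$.
\end{enumerate}
The radius $R$ may be a stretched horizon, or the endpoint $r_m$ of the string.

\section{The Bulk Picture of Nonlinear Noise}
\label{bulk}

\subsection{Integrating Out the Interior}

Let $P$ be the average of $p$ at the two ends of $\Gamma$, and write
\begin{equation}
 x(t,r)=X(t)+\zeta(t,r)\,,\qquad p(t,r)=P(t)+k(t,r)\,.
\end{equation}
By construction $\zeta$ and $k$ take opposite values at the two ends. The action
\Eq{eom} then has the form $iS=-i\eta\int P\cdot x_a-\eta\I$, with
\begin{equation}
\label{Idef}
 \I[X,P]=i\int\dd t\int_\Gamma\dd r\,
 \Big[k\cdot\zeta'+\Hh\big(r,\,v+\dot\zeta,\,P+k\big)\Big]\,,\qquad v=\dot X\,.
\end{equation}
The boundary term $k\cdot\delta\zeta$ cancels between the two ends. Thus solutions
of \Eq{eom} are exactly the stationary points of \Eq{Idef} among antiperiodic
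functions. At such a point $\delta\I/\delta P=i\int_\Gamma\Hh_p=-ix_a$, so $\I$ is
the Legendre transform in \Eq{saddle}. Antiperiodic paths are familiar from the
phase space path integral for Weyl symbols \cite{Berezin}.

Let $\sgn(r,\bar r)=+1$ when $r$ comes after $\bar r$ on $\Gamma$, and $-1$
otherwise. The equations of motion and the boundary conditions together read
\begin{equation}
\label{integral}
 \zeta(r)=-\frac12\int_\Gamma\dd\bar r\,\sgn(r,\bar r)\,\Hh_p(\bar r)\,,\qquad
 k(r)=-\frac12\int_\Gamma\dd\bar r\,\sgn(r,\bar r)\,\partial_t\Hh_v(\bar r)\,.
\end{equation}
The right hand sides depend on the unknowns only through $\dot\zeta$ and $k$, and
each of these carries one more time derivative than the function which produces
it. Each iteration therefore fixes one more order, and the solution is unique as a
derivative expansion. Nothing has been expanded in $v$ or $P$. Every $\I_n$ is a
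polynomial in derivatives of $v$ and $P$, and its coefficients are iterated
integrals along $\Gamma$. They are analytic throughout the domain
\Eq{admissible}, because $\Gamma$ avoids all singularities of $\Hh$.

To write the first terms, define the antisymmetric pairing
\begin{equation}
\label{pairing}
 \langle A,B\rangle=\int_\Gamma\dd r\int_\Gamma\dd\bar r\;
 \sgn(r,\bar r)\,A(r)\,B(\bar r)\,,
\end{equation}
with a dot product understood for vectors. Let $z=(\dot\zeta,k)$ be the first
iterate of \Eq{integral}, and let $\Hh''$ be the Hessian in $(v,p)$. Expanding
\Eq{Idef} gives
\begin{equation}
\label{first}
 I=i\oint\dd r\,\Hh\,,\qquad
 \I_1=-\frac i2\,\big\langle\Hh_v,\partial_t\Hh_P\big\rangle\,,\qquad
 \I_2\simeq\frac i2\oint\dd r\;z\cdot\Hh''z\,,
\end{equation}
where $\Hh$ is evaluated at $(v,P)$.

The series describes actual solutions. Prescribe real analytic, periodic data
$(v,p)(\epsilon t)$ at $r_0$, satisfying \Eq{admissible}. With $\tau=\epsilon t$,
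\Eq{eom} is the quasilinear system
$\partial_r(v,p)=-\epsilon\,\partial_\tau(\Hh_p,\Hh_v)$. The Cauchy-Kovalevskaya
theorem \cite{Nishida} gives a solution for a distance $c/|\epsilon|$ along
$\Gamma$, where $c$ depends only on the width of the strip of analyticity and on
bounds for the data and for $\Hh$. For small $\epsilon$ the solution covers all of
$\Gamma$. It satisfies \Eq{integral} with its own $X$ and $P$, which are real by
reflection. Iterating \Eq{integral} then shows that \Eq{series}, truncated at
order $n$, gives the exact value of $\I$ per unit time up to $O(\epsilon^{n+1})$.

\subsection{Reality, Normalization, and the KMS Condition}

A thermal influence functional must satisfy three conditions \cite{CGL}. Each of
them holds to all orders.

\medskip\noindent 1. {\it The weight is real.} For real $X$ and $P$, the map
$\zeta(r)\to\zeta(r^*)^*$, $k(r)\to k(r^*)^*$ takes a solution of \Eq{integral}
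to a solution. By uniqueness the solution is invariant. Conjugation reverses the
orientation of $\Gamma$, and this compensates the factor $i$ in \Eq{Idef}.

\medskip\noindent 2. {\it The weight is normalized.} At large $\eta$ this means
that for every $X$ there is a force $\bar P[X]$ at which $\I$ and
$\delta\I/\delta P$ vanish. To find it we construct a solution which is analytic
everywhere inside $\Gamma$. Write $x=X+\zeta_0+\zeta_1+\ldots$ with
$\zeta_n(R)=0$, and take $\zeta_0$ from \Eq{trail}. The Lagrangian is analytic
near this solution, since $\L=1/\gamma\ne0$. At order $n\geq1$ the Euler-Lagrange
equation integrates to
\begin{equation}
 \gamma^{-1}(w-\gamma^2)\,g\,\zeta_n'=\sigma_n(t,r)+c_n(t)\,.
\end{equation}
Here $\sigma_n$ is built from lower orders and is analytic inside $\Gamma$ by
induction. The factor $w-\gamma^2$ has one simple zero there. Choosing
$c_n=-\sigma_n(t,\sqrt\gamma)$ makes $\zeta_n$ analytic as well. The resulting
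solution is single valued, so $x_a=0$, and its action vanishes by Cauchy's
theorem. Its flux at $R$ is the required $\bar P[X]$. We show in \Sect{leading}
that this point is the minimum of the leading term.

\medskip\noindent 3. {\it The KMS condition holds.} Let $r_*(r)$ be the primitive
of $r^2/F$ along $\Gamma$ which vanishes at the final point. At the initial point
$r_*=-i\beta/2$, because $\oint r^2\dd r/F=i\pi/2$. Define
$x_S(t,r)=x(t+r_*,r)$ by its Taylor series, and likewise $p_S$. In these variables
the action is \Eq{eom} with $H$ in place of $\Hh$, and the boundary values are
$x_1(t)$ and $x_2(t-i\beta/2)$. Since $H$ is even in $v$, reversing $t$ in $x_S$
and $p_S$ gives another solution with the same action. It has the same $P$ at
leading order, and so it stays in the domain \Eq{admissible}. Reading off its
boundary values, we find
\begin{equation}
\label{KMS}
 S\big[x_1(t),x_2(t)\big]=S\big[x_1(-t),x_2(-t-i\beta)\big]\,.
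\end{equation}
This is the quantum KMS condition. It relates terms of different derivative order.

\subsection{The Stochastic Boundary Condition}

Now let $R$ be a stretched horizon, and restore the two copies of the string in
$R<r<r_m$. Write each field as an average, labelled $r$, and a difference,
labelled $a$. The exterior action is
\begin{equation}
 -\eta\int\dd t\int_R^{r_m}\dd r\,
 \Big[p_r\cdot x_a'+p_a\cdot x_r'+\Hh_v\cdot\dot x_a+\Hh_p\cdot p_a+\ldots\Big]\,.
\end{equation}
The omitted terms are at least cubic in $\dot x_a$ and $p_a$. Although $x_a$ is of
order one, both of these are of first order in derivatives, by
Eqs.~(\ref{eom}) and (\ref{integral}). The omitted terms are therefore of third
order.

We multiply by \Eq{HS} for the interior and integrate over $x_a$ and $p_a$. This
leaves three equations.
\begin{enumerate}
\item A free endpoint obeys $p_r(t,r_m)=0$.
\item The body of the string $x_r(t,r)$ obeys the nonlinear equations
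(\ref{eom}).
\item On the stretched horizon the flux is random,
\begin{equation}
\label{bc}
 \left.\frac{\partial\L}{\partial x'}\right|_{r=R}=P(t)\,,\qquad
 {\rm Prob}[P]\propto e^{-\eta\,\I[X,P]}\,,\qquad X(t)=x_r(t,R)\,.
\end{equation}
\end{enumerate}
Thus through second order in derivatives the picture of a classical string driven
from the horizon holds at any amplitude allowed by \Eq{admissible}.

For small amplitudes \Eq{bc} reduces to \Eq{STbc} at all frequencies. In this
limit $\Hh=1-(p-r^2v)^2/2F$, and we may take $R\to1$. With $D=p-\dot x$,
\Eq{eom} becomes $x'=D/F$ and $D'=-2\dot D/F$. Going around $\Gamma$ gives
$D_1=e^{-\beta\omega}D_2$, and hence
\begin{equation}
 -ix_a=\frac{D_2-D_1}{2\omega}=\frac{\tanh(\beta\omega/2)}{\omega}\,(P-v)\,.
\end{equation}
Together with \Eq{saddle} and the normalization, this is \Eq{gauss}.

\section{The First Two Terms}
\label{terms}

\subsection{Constant Velocity}
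\label{leading}

The leading term does not depend on $R$. From Eqs.~(\ref{ham}) and (\ref{first}),
\begin{equation}
 I=I_0-\frac\beta2\,v\cdot P\,,\qquad I_0=i\oint\dd r\,H\,.
\end{equation}
Collapsing $\Gamma$ onto the cut and onto the pole at $w=1$, where
$\sqrt Q=-|\mu|$, gives
\begin{equation}
 I=\frac12\int_a^b\frac{\dd w}{w^{3/4}}\,\frac{\sqrt{-Q}}{w-1}
 +\beta|\mu|\,\theta(-\mu)\,.
\end{equation}
In the variable $1/w$ this is the Euler integral for the Appell function of
Ref.~\cite{RSW1}. In the notation of Eq.~(2.3) of Ref.~\cite{RSW2},
$I=2\tilde S_{\rm tot}$ with ${\bf C}=P$. That result was obtained with a
different real time prescription, so the agreement tests the contour at finite
amplitude.

We can instead open $\Gamma$ onto the rays $r=e^{\pm i\pi/4}\rho$. Since
$H-1/\gamma=O(r^{-4})$,
\begin{equation}
 I_0=\sqrt2\int_0^\infty\dd\rho\left[\frac{\sqrt{AB+BP_L^2+AP_T^2}}{A}
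 -\frac1\gamma\right],\qquad A=1+\rho^4\,,\quad B=1+\frac{\rho^4}{\gamma^2}\,.
\end{equation}
The integrand has a positive definite Hessian in $P$, and therefore so does $I$.
It follows that $I\ge0$, with equality only at $P=u$. It also follows that
\Eq{saddle} can be solved for $P$ order by order in derivatives.

\subsection{Changing Velocity}

The term $r^2\mu/F$ in $\Hh$ does not contribute to $\I_1$. It pairs to zero with
itself, and its cross terms with $H$ are proportional to
\begin{equation}
 \big\langle H_v\cdot\dot v-P\cdot\partial_tH_P\,,\;r^2/F\big\rangle
 =\partial_t\big\langle H-P\cdot H_P\,,\;r^2/F\big\rangle\,.
\end{equation}
Thus
\begin{equation}
\label{I1H}
 \I_1\simeq-\frac i2\,\langle H_v,\partial_tH_P\rangle\,.
\end{equation}

The dependence on $R$ is simple. Lengthening both ends of $\Gamma$ gives, for
single valued functions,
\begin{equation}
\label{dR}
 \partial_R\langle A,B\rangle=2A(R)\oint\dd r\,B-2B(R)\oint\dd r\,A\,.
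\end{equation}
Hence
$\partial_R\I_1\simeq\partial_vI_0\cdot\partial_tH_P(R)
+\partial_PI_0\cdot\partial_tH_v(R)$. We integrate this using the primitive
\begin{equation}
\label{Lambda}
 \Lambda(v,P)=\frac R\gamma-\int_R^\infty\dd r\left(H-\frac1\gamma\right),
\end{equation}
whose expansion at large $R$ contains only the powers $R^{1-4n}$. The result is
\begin{equation}
\label{I1}
 \I_1\simeq J+\partial_vI_0\cdot\partial_t\Lambda_P
 +\partial_PI_0\cdot\partial_t\Lambda_v\,,
\end{equation}
where $J$ is the coefficient of $R^0$ in \Eq{I1H}.

It remains to compute $J$. In \app{reduction} we reduce \Eq{I1H} to one scalar
double integral,
\begin{equation}
\label{Wdef}
 W(q_0,q_1,q_2)=\big\langle w/\sqrt Q\,,\;1/\sqrt Q\big\rangle\,,\qquad
 W_j\equiv\partial W/\partial q_j\,.
\end{equation}
For every $R$ we find
\begin{equation}
\label{reduced}
 \langle H_v,\partial_tH_P\rangle\simeq W\,v\cdot\dot P
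 +2(q_2W_2-q_0W_1)\,\dot\mu+\mu\,(W_1\dot q_0-W_2\dot q_2)\,.
\end{equation}
In \app{Wapp} we show that the coefficient of $R^0$ in $W$ is elementary,
\begin{equation}
\label{Wstar}
 W_*=-i\pi\,q_2^{-3/4}q_0^{-1/4}\,.
\end{equation}
Substituting $W_*$ and using $q_2=\gamma^{-2}$, the right hand side of
\Eq{reduced} becomes
\begin{equation}
 \frac{W_*}{\gamma}\left[u\cdot\dot P-\frac32\,\partial_t(u\cdot P)\right]
 =-\frac{W_*}{2\gamma}\,\big(3P\cdot\dot u+u\cdot\dot P\big)\,.
\end{equation}
We conclude that
\begin{equation}
\label{J}
 J=\frac\pi4\,\frac{\sqrt\gamma}{(1+P^2)^{1/4}}\,
 \big(3P\cdot\dot u+u\cdot\dot P\big)\,.
\end{equation}
Equations (\ref{I1}) and (\ref{J}) give the first order noise on any stretched
horizon, exactly in $v$ and $P$. \app{check} tests \Eq{J} against a direct
expansion in the amplitude.

\section{The Boundary Picture of Nonlinear Noise}
\label{boundary}

\subsection{The Path Probability of a Heavy Quark}

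Now take $R=r_m$, so that the quark mass is $M=\eta R$, or
$R=2M/\sqrt\lambda\,T$. A free quark changes its velocity over a time of order
$R$, and the derivative expansion becomes an expansion in $1/R$. To use it we must
first remove the powers of $R$ from its coefficients.

In \Eq{eom} substitute $p=\tilde p+r\dot u$, where $u$ is formed from the local
velocity $\dot x(t,r)$. Since
$r\dot u\cdot x'\simeq r\,\partial_r\sqrt{1-\dot x^2}$, an integration by parts in
$r$ gives
\begin{equation}
\label{split}
 S=-M\int\dd t\left(\sqrt{1-\dot x_1^2}-\sqrt{1-\dot x_2^2}\right)
 -\eta\int\dd t\int_\Gamma\dd r\,\big(\tilde p\cdot x'+\tilde H\big)\,,
\end{equation}
with
\begin{equation}
 \tilde H=H(r,v,\tilde p+r\dot u)-\frac1\gamma+\frac{r^2\,v\cdot\tilde p}{F}\,.
\end{equation}
We have dropped the total derivative $r^3v\cdot\dot u/F=r^3\dot\gamma/F$. The
first term in \Eq{split} is the action of a free particle, and the second is the
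effect of the plasma.

We apply \Sect{bulk} to the second term, and from now on $P$ denotes the average
of $\tilde p$ at the two ends. The expansion of $\tilde H$ in $\dot u$ only adds
vertices with explicit time derivatives. The function $H^2$ is quadratic in $p$,
with coefficients of order $1/w$. Hence
$\partial_p^nH=O(r^{-4\lceil n/2\rceil})$ for $n\geq1$, and every vertex falls at
least as fast as $r^{-2}$. The kernel $\sgn(r,\bar r)$ is bounded. Every term of
the new weight therefore has a finite limit as $R\to\infty$.

The leading term is again $I$. The first order term is
\begin{equation}
 i\oint\dd r\;r\,\dot u\cdot H_P-\frac i2\,\langle H_v+u,\partial_tH_P\rangle
 \simeq\I_1+R\,\dot u\cdot\partial_PI_0\simeq J+O(R^{-3})\,.
\end{equation}
Here we used $\langle1,B\rangle=2\oint\dd r\,(R-r)B$, and then \Eq{I1} with
$\Lambda=R/\gamma+O(R^{-3})$. Restoring the temperature gives \Eq{main}.

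For a free quark the first term in \Eq{split} is
$-\eta R\int\dd t\,\dot u\cdot x_a$, with a correction $R\,\dot x_a^3$ in the
integrand which is of order $R^{-2}$. Integrating over $x_a$ imposes Newton's law,
and we obtain the probability of a path,
\begin{equation}
\label{path}
 {\rm Prob}[X]\propto\exp\left\{-\eta\int\dd t\,
 \big[I(v,P)+J+O(R^{-2})\big]\right\},\qquad P=-R\,\dot u\,.
\end{equation}
Keeping only $I$ gives the Lagrangian form of the Hamilton-Jacobi dynamics of
Ref.~\cite{RSW2}. The term $J$ is the complete correction of order $1/R$. For
motion along a line the derivative of $P$ can be removed,
\begin{equation}
 J\simeq\frac\pi4\sqrt\gamma\;\dot u\left[\frac{3P}{(1+P^2)^{1/4}}
 -\Big(1+\frac{v^2}{2}\Big)\int_0^P\frac{\dd P'}{(1+P'^2)^{1/4}}\right],
\end{equation}
so that the corrected Lagrangian again depends only on $u$ and $\dot u$.

\subsection{Analysis and Discussion}

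Consider a quark which is made to follow a slowly accelerating path. For a slowly
varying source $y(t)$, let $P_y$ solve $\partial_PI=y$. To first order in
derivatives the saddle point gives
\begin{equation}
\label{cgf}
 \ln\Big\langle e^{\eta\int\dd t\,y\cdot P}\Big\rangle
 =\eta\int\dd t\,\big[y\cdot P_y-I(v,P_y)-J(v,P_y)\big]\,.
\end{equation}
This determines all cumulants of the force. The last term is a line integral in
the space of $u$ and $P$. It is a geometric phase of the kind found in stochastic
kinetics by Sinitsyn and Nemenman \cite{SN}.

We work out the first two cumulants. Put $P=u+\delta$, and let
$\Pi_{ij}=\delta_{ij}-v_iv_j$ be the inverse of $g_{ij}$. For $P$ parallel to $v$
the longitudinal and transverse second derivatives of $H$ are
\begin{equation}
 H_{LL}=-\frac{(w-\gamma^2)^{1/2}}{\gamma\,(w-1-P^2)^{3/2}}\,,\qquad
 H_{TT}=-\frac{\gamma}{(w-\gamma^2)^{1/2}(w-1-P^2)^{1/2}}\,.
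\end{equation}
Near $P=u$ their integrals are residues at $w=\gamma^2$, and we find
\begin{equation}
 I=\frac{\pi}{4\sqrt\gamma}\;\delta\cdot\Pi\delta
 \left(1-\frac{3\,u\cdot\delta}{4\gamma^2}\right)+O(\delta^4)\,.
\end{equation}
Expanding \Eq{J} and integrating the terms with $\dot\delta$ by parts gives
\begin{equation}
 J\simeq\frac\pi2\,\delta\cdot\Pi\dot u
 -\frac{\pi}{4\gamma^2}\Big[(u\cdot\dot u)\,\delta\cdot\Pi\delta
 +(u\cdot\delta)\,\delta\cdot\Pi\dot u\Big]+O(\delta^3)\,.
\end{equation}

The sum is smallest at $\bar P=u-\sqrt\gamma\,\dot u$. The mean motion of a free
quark thus obeys, in physical units,
\begin{equation}
 \Big(M-\tfrac12\sqrt{\gamma\lambda}\,T\Big)\,\dot u=-\eta\,u\,.
\end{equation}
This reproduces the velocity dependent mass shift of Ref.~\cite{CKT}, for both
longitudinal and transverse acceleration.

Around the minimum, with $\hat\delta=P-\bar P$, the quadratic part of $I+J$ is
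\begin{equation}
 \frac{\pi}{4\sqrt\gamma}\,\hat\delta\cdot\Pi\hat\delta
 +\frac{\pi}{16\gamma^2}\Big[2(u\cdot\hat\delta)\,\hat\delta\cdot\Pi\dot u
 -(u\cdot\dot u)\,\hat\delta\cdot\Pi\hat\delta\Big]\,.
\end{equation}
It contains no derivative of $\hat\delta$, so the covariance of the force is still
$\kappa_{ij}\,\delta(t-t')$ at this order. Inverting the quadratic form and
restoring units, we find
\begin{equation}
\label{kappa}
 \kappa_{ij}=\pi\sqrt\lambda\,T^3\left[\sqrt\gamma\,g_{ij}
 +\frac{\dot\gamma\,g_{ij}-\gamma\,\dot g_{ij}}{4\pi T}\right].
\end{equation}
The first term is the known result for constant velocity \cite{Gubser2,CST2}. The
second is the correction due to the acceleration.

\section{Summary and the Physical Picture}
\label{summary}

\subsection{Summary}

The Gaussian boundary condition (\ref{STbc}) is the small amplitude limit of
\Eq{bc}. The weight in that equation is given to all orders in derivatives by
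Eqs.~(\ref{Idef}) and (\ref{integral}), and it is real, normalized, and KMS
invariant. Its first derivative term is \Eq{I1}. On the boundary this term reduces
to the algebraic function $J$ of \Eq{J}. It corrects the path probability of a
free quark according to \Eq{path}, and the cumulants of the force according to
\Eq{cgf}.

These results have limits. We have not included loops on the worldsheet. We have
shown that the derivative expansion is asymptotic to exact solutions, but not that
it converges, and the terms beyond first order are left as iterated integrals.
Finally, we have dropped total derivatives. These depend on how the quark is
prepared and measured, and they would be needed to compute its velocity
distribution at a single time to order $1/R$.

\subsection{The Physical Picture}

When the force equals the drag the string has a worldsheet horizon at
$w=\gamma^2$. Any other force splits this horizon into two turning points, $w=a$
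and $w=b$, and the string must tunnel between them. The rate function $I$ is the
cost of this tunneling. The stretched horizon has to stay above both points. For a
string at rest this requires $R^4-1>P^2$, so the limit $R\to1$ used in \Eq{STbc}
cannot be taken at a fixed amplitude of the noise.

When $v$ or $P$ changes, the turning points move and the string lags behind. The
term $J$ measures this lag. It depends on the turning points only through their
product $ab=\gamma^2(1+P^2)$. It is even under time reversal, which takes
$u\to-u$ and $P\to P$, and so it does not change the ratio of the weights of a
history and its reverse. It does change the size of the fluctuations. Along the
mean path of a quark which is slowing down, $\dot\gamma=-\gamma v^2/R$, and
\Eq{kappa} gives
\begin{align}
 \kappa_L&=\pi\sqrt\lambda\,T^3\gamma^{5/2}
 \left(1+\frac{v^2\sqrt{\gamma\lambda}\,T}{8M}\right),\\
 \kappa_T&=\pi\sqrt\lambda\,T^3\gamma^{1/2}
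 \left(1-\frac{v^2\sqrt{\gamma\lambda}\,T}{8M}\right).
\end{align}
Deceleration increases the longitudinal noise and decreases the transverse noise
by the same fraction. On a curved path \Eq{kappa} also correlates the force along
the motion with the force toward the center of curvature.

\appendix

\section{Reduction to a Scalar Integral}
\label{reduction}

In this appendix we derive \Eq{reduced}. Define
\begin{equation}
 e_j=\frac{w^j}{\sqrt Q}\,,\qquad h_j=\frac{w^j}{Q^{3/2}}\,,\qquad
 \ell=\frac{\mu\,w}{F\sqrt Q}\,,
\end{equation}
so that $W=\langle e_1,e_0\rangle$. From $Q=F^2-F(wv^2+P^2)+w\mu^2$ we have
\begin{equation}
\label{grads}
 H_v=-e_1v+\ell P\,,\qquad H_P=-e_0P+\ell v\,,\qquad
 H=e_1-e_0-v^2e_1-P^2e_0+\mu\ell\,.
\end{equation}
Differentiate the last relation in time, and compare with
$\dot H=H_v\cdot\dot v+H_P\cdot\dot P$. This gives the identity
\begin{equation}
\label{identity}
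 v\cdot\partial_t(e_1v)+P\cdot\partial_t(e_0P)-\mu\dot\ell=\partial_t(e_1-e_0)\,.
\end{equation}

Now insert \Eq{grads} into $\langle H_v,\partial_tH_P\rangle$. The term without
$\ell$ is $Wv\cdot\dot P+\mu\langle e_1,\dot e_0\rangle$. In the term
$-\langle e_1v,\partial_t(\ell v)\rangle$ we integrate by parts in time. Since
$\langle\ell,\ell\rangle=0$, the three terms with $\ell$ then combine by
\Eq{identity} into $-\langle\ell,\partial_t(e_1-e_0)\rangle$. Two more
integrations by parts give
\begin{equation}
\label{step}
 \langle H_v,\partial_tH_P\rangle\simeq Wv\cdot\dot P-W\dot\mu+Z\,,\qquad
 Z=\langle\dot\ell,e_1-e_0\rangle-\mu\langle\dot e_1,e_0\rangle\,.
\end{equation}

Writing $Q=F(q_2w-q_0)+\mu^2w$, we find
\begin{align}
 \dot\ell&=\dot\mu\,(q_2h_2-q_0h_1)-\frac\mu2\,(\dot q_2h_2-\dot q_0h_1)\,,\\
 \dot e_1&=-\mu\dot\mu\,h_2-\frac12\,\dot q_2\,(h_3-h_2)
 +\frac12\,\dot q_0\,(h_2-h_1)\,.
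\end{align}
The pole at $w=1$ has cancelled in $\dot\ell$. The derivatives of $W$ are
\begin{equation}
 2W_j=\langle h_j,e_1\rangle-\langle h_{j+1},e_0\rangle\,.
\end{equation}
The coefficients of $\dot q_0$ and $\dot q_2$ in $Z$ are therefore $\mu W_1$ and
$-\mu W_2$. Using $\mu^2-q_2=q_0+q_1$, the coefficient of $\dot\mu$ is
\begin{equation}
 q_2\langle h_2,e_1\rangle-2q_0W_1+\langle q_0h_1+q_1h_2,e_0\rangle
 =W+2q_2W_2-2q_0W_1\,,
\end{equation}
where the last step uses $q_0h_1+q_1h_2=e_1-q_2h_3$. Substituting into \Eq{step}
gives \Eq{reduced}.

\section{Evaluation of the Scalar Integral}
\label{Wapp}

Let $\Delta=\sqrt{(w-a)(w-b)}$ and $E_j=w^j/\Delta$. Then $W=\gamma^2V$ with
$V(a,b)=\langle E_1,E_0\rangle$. By \Eq{dR}, the expansion of $V$ at large $R$
consists of a constant $V_*$ and the powers $R^{1-4n}$.

For any function $\phi$ which is single valued on $\Gamma$, the definition
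(\ref{pairing}) gives
\begin{equation}
\label{rule}
 \langle\phi',B\rangle=2\oint\dd r\,\big[\phi(R)-\phi(r)\big]B(r)\,.
\end{equation}
We choose $\phi=r(w-a)/\Delta$, for which
\begin{equation}
 \phi'=\frac{w-a}{\Delta}-\frac{2(b-a)\,w}{(w-b)\,\Delta}\,.
\end{equation}
Comparing with $\partial_bE_j=E_j/[2(w-b)]$ shows that
\begin{align}
 4(b-a)\,\partial_bE_1&=E_1-aE_0-\phi'\,,\\
 4b(b-a)\,\partial_bE_0&=E_1+(a-2b)E_0-\phi'\,.
\end{align}
By the antisymmetry of the pairing,
\begin{equation}
 4b(b-a)\,\partial_bV=(a-b)\,V+\langle\phi',E_1-bE_0\rangle\,.
\end{equation}
Now $\phi\,(E_1-bE_0)=r$, and $\oint r\,\dd r=0$. By \Eq{rule} the last term is
therefore proportional to $\phi(R)$, whose expansion has no term $R^0$. Hence
$4b\,\partial_bV_*=-V_*$. Since $V$ is symmetric in $a$ and $b$, we have
$V_*=C\,(ab)^{-1/4}$.

To fix $C$ set $a=b=1$. Then $E_0=1/F$ and $E_1=1+1/F$, so that
\begin{equation}
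 V=\langle1,1/F\rangle=2\oint\dd r\,\frac{R-r}{r^4-1}=i\pi(R-1)\,.
\end{equation}
Thus $C=-i\pi$. With $ab=q_0/q_2$ and $\gamma^2=1/q_2$ this is \Eq{Wstar}.

\section{A Check at Quartic Order}
\label{check}

The terms of order $vP^3$ in $J$ can be found without either of the previous
reductions. Expanding around the static string,
\begin{equation}
 H=1-\frac{wv^2+P^2}{2F}+\frac{w\mu^2}{2F^2}-\frac{(wv^2+P^2)^2}{8F^2}+\ldots\,.
\end{equation}
The corresponding part of \Eq{I1H} is
\begin{equation}
 -\frac i2\left[-\frac12\Big\langle\frac wF,\frac1{F^2}\Big\rangle\,
 P^2\,P\cdot\dot v+\Big\langle\frac1F,\frac1{F^2}\Big\rangle
 \Big(\mu\,P\cdot\dot P-\frac12P^2\,v\cdot\dot P\Big)\right].
\end{equation}
We use \Eq{rule} together with $4/F^2=-3/F-(r/F)'$ and
$\oint r\,\dd r/F^2=-i\pi/4$. The coefficients of $R^0$ in the two pairings are
$5i\pi/8$ and $i\pi/8$ respectively. After one integration by parts the result is
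\begin{equation}
 -\frac{\pi}{16}\,P^2\,\big(3P\cdot\dot v+v\cdot\dot P\big)\,,
\end{equation}
in agreement with the expansion of \Eq{J}.

\end{document}
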